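# A linear proof of the Robin-function criterion for fractional Hartree Brezis–Nirenberg problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaira, Wu and Yang proved that for $2s<N<4s$ three properties are equivalent: the Robin function of $(-\Delta)^s+a$ is negative somewhere; the critical Hartree–Sobolev infimum lies below the best constant; the infimum is attained. We give a short proof without blow-up analysis. It rests on a linear fact: if the regular part of the Green function is nonnegative on the diagonal, then it is positive off the diagonal. The same proof gives the theorems of Druet and of De Nitti and König. As a by-product, we obtain the energy asymptotics at a critical potential in the whole range $2s<N<4s$.

## 1. Introduction

Let $s\in(0,1)$, $2s<N<4s$ and $0<\mu<N$, and let $\Omega\subset\mathbb R^N$ be a bounded $C^2$ domain. Put
$$\alpha=N-2s,\qquad q=\frac{2N}{\alpha},\qquad r=\frac{q}{q-1},\qquad p=\frac{2N-\mu}{\alpha}.$$
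Let $X$ be the space of functions in $H^s(\mathbb R^N)$ that vanish outside $\Omega$. Write $\langle f,g\rangle=\int fg$ and
$$E(u,v)=\langle(-\Delta)^{s/2}u,(-\Delta)^{s/2}v\rangle=\iint K(z,z')\,(u(z)-u(z'))(v(z)-v(z'))\,dz\,dz',$$
where $K(z,z')=c_{N,s}|z-z'|^{-N-2s}$. For $a\in L^\infty(\Omega)$ let $Q_a(u,v)=E(u,v)+\int_\Omega auv$. We abbreviate $E(u)=E(u,u)$ and $Q_a(u)=Q_a(u,u)$, and call $a$ *coercive* if $Q_a\ge cE$ on $X$ for some $c>0$. Define
$$S_H(a)=\inf_{u\in X\setminus\{0\}}Q_a(u)\left(\iint\frac{|u(x)|^p|u(y)|^p}{|x-y|^\mu}\,dx\,dy\right)^{-1/p},$$
and let $S_H$ be the corresponding best constant on $\mathbb R^N$ with $a=0$.

Let $\Gamma(x,y)=\gamma^{-1}|x-y|^{-\alpha}$ be the fundamental solution of $(-\Delta)^s$. For coercive $a$, let $G_a$ be the Dirichlet Green function of $(-\Delta)^s+a$ in $\Omega$. Its regular part and its Robin function are
$$H_a=\Gamma-G_a,\qquad \phi_a(x)=H_a(x,x).$$
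(In [VWY] these functions are multiplied by the constant $\gamma>0$.)

**Theorem 1.** *Let $a\in L^\infty(\Omega)$ be coercive. The following are equivalent.*

- (i) *$\phi_a(x)<0$ for some $x\in\Omega$.*
- (ii) *$S_H(a)<S_H$.*
- (iii) *$S_H(a)$ is attained.*

For $a\in C(\overline\Omega)$ this is the main theorem of Vaira, Wu and Yang [VWY, Theorem 1.2].

### Previous proofs

For the Sobolev quotient with $s=1$ and $N=3$, the problem goes back to Brezis and Nirenberg [BN]. The equivalence was conjectured by Brezis [B] and proved by Druet [D]. Esposito [E] gave another proof of (ii)⇒(i). De Nitti and König [DK] treated the fractional Sobolev quotient, and [VWY] the fractional Hartree quotient.

These proofs have two hard steps. Non-attainment at the threshold is proved by a second-variation argument with conformal balancing. The implication (ii)⇒(i) is proved by blow-up analysis. In [E, DK, VWY] this involves a decomposition around projected bubbles, coercivity of the linearized operator, and a refined energy expansion. One could reduce the hard parts of Theorem 1 to [DK] using (2) below, but that would only move the difficulty.

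### What is new

We replace both hard steps by the following linear statement, which appears to be new even for $-\Delta+a$ in dimension three.

**Theorem 2.** *Let $a\in L^\infty(\Omega)$ be coercive. If $\phi_a\ge0$ in $\Omega$, then $G_a(x,y)<\Gamma(x,y)$ for all $x\ne y$ in $\Omega$.*

Its proof consists of completing a square and sliding the potential. Theorem 1 then follows from the sharp Hardy–Littlewood–Sobolev (HLS) inequality and two short standard arguments. We use no result of [D, E, DK, VWY]. We need no profile decomposition, no classification or nondegeneracy of bubbles, no fixed-point theorem, and no Taylor expansion of the nonlinearity.

Sections 2–4 contain the whole proof. Section 5 is a supplement: it extends the energy asymptotics of [DK, VWY] to all $2s<N<4s$.

## 2. Preliminaries

Besides the compactness of $X\subset L^2(\Omega)$, we use two groups of classical facts.

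**(A) The sharp HLS inequality** ([L]; [LL, Theorems 4.3 and 9.8]). Let
$$W=W_{x,\lambda}=c\Big(\frac{\lambda}{1+\lambda^2|\cdot-x|^2}\Big)^{\alpha/2},\qquad \|W\|_q=1 .$$
Let $S$ be the best constant in $E(u)\ge S\|u\|_q^2$ on $\dot H^s=\{u\in L^q(\mathbb R^N):E(u)<\infty\}$. The dual inequality and the equation for its optimizers are
$$\langle f,\Gamma f\rangle\le S^{-1}\|f\|_r^2,\qquad \Gamma (W^{q-1})=S^{-1}W. \tag{1}$$
Let $C_\mu$ be the sharp HLS constant for the kernel $|x-y|^{-\mu}$ on $L^{q/p}$. The form
$$I(g,h)=C_\mu^{-1}\iint \frac{g(x)h(y)}{|x-y|^{\mu}}\,dx\,dy$$
is positive definite and has norm one on $L^{q/p}$. The function $W^p$ is an optimizer, with Euler–Lagrange equation $I(W^p,h)=\langle W^{q-p},h\rangle$.

Put $[u]=I(|u|^p,|u|^p)^{1/(2p)}$. Then
$$\langle W^{q-1},|u|\rangle\le[u]\le\|u\|_q. \tag{2}$$
The second inequality is HLS. For the first, apply Jensen's inequality to the probability measure $W^q\,dx$, and then Cauchy–Schwarz to $I$:
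$$\langle W^{q-1},|u|\rangle^p\le\langle W^{q-p},|u|^p\rangle=I(W^p,|u|^p)\le[u]^p.$$
Set $\sigma(a)=\inf_{X\setminus\{0\}}Q_a(u)/[u]^2$, which is positive for coercive $a$. Since $S_H(a)=C_\mu^{-1/p}\sigma(a)$ and $S_H=C_\mu^{-1/p}S$, condition (ii) reads $\sigma(a)<S$.

**(B) The Green function without potential** (see [La, BB]). The kernel $G_0$ is symmetric, satisfies $0\le G_0\le\Gamma$, and increases with the domain. For fixed $y$, $G_0(x,y)\to0$ as $x\to\partial\Omega$. The function $H_0$ is continuous and positive on $\Omega\times\Omega$. Comparison with a ball containing $\overline\Omega$ therefore gives $H_0\ge c_0>0$ on $\Omega\times\Omega$.

We now add a potential. For coercive $a$ and $f\in L^r(\Omega)$, let $R_af\in X$ solve $Q_a(R_af,\cdot)=\langle f,\cdot\rangle$.

**Lemma 3.** *Let $a,b\in L^\infty(\Omega)$ be coercive, and let $\tau>0$.*

1. *$R_a$ has a symmetric kernel $G_a\ge0$, and $H_a-H_0$ is bounded.*
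2. *$H_{a+t}(x,y)$ is continuous in $(t,x,y)\in[0,\tau]\times\Omega\times\Omega$. It is at least $c_0/2$ if $x$ or $y$ is close enough to $\partial\Omega$, uniformly in $t$.*
3. *For all $x,y\in\Omega$,*
$$H_b(x,y)-H_a(x,y)=\int_\Omega G_a(x,z)\,(b-a)(z)\,G_b(z,y)\,dz. \tag{3}$$
*In particular, $\phi_{a+t}>\phi_a$ for $t>0$, and $H_b\ge H_0$ if $b\ge0$.*

*Proof.* Put $g_x=G_0(x,\cdot)$. The hypothesis $N<4s$ means $2\alpha<N$, so the functions $g_x$ are bounded in $L^{2+\delta}(\Omega)$ for some $\delta>0$. By (B) and Vitali's theorem, $x\mapsto g_x\in L^2(\Omega)$ is bounded and continuous, and it tends to $0$ as $x\to\partial\Omega$.

The resolvent identity $R_a-R_b=R_a(b-a)R_b$, used twice, gives $R_a=R_0-R_0T_aR_0$. Here $T_a=a-aR_aa$ is bounded and self-adjoint on $L^2(\Omega)$. Hence $R_a$ has kernel $G_a=\Gamma-H_a$, where
$$H_a(x,y)=H_0(x,y)+\langle g_x,T_ag_y\rangle. \tag{4}$$
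By density and (1), this kernel also represents $R_a$ on $L^r(\Omega)$. Formula (4) shows that $H_a-H_0$ is bounded. It also gives assertion 2, since $t\mapsto T_{a+t}$ is norm continuous.

If $f\ge0$ and $u=R_af$, then $0\le\langle f,u_-\rangle=Q_a(u,u_-)\le-Q_a(u_-)$. So $u\ge0$, and therefore $G_a\ge0$.

Finally, (3) is the resolvent identity written for kernels. It holds at every point because both sides are continuous. For $b=a+t$ and $x=y$ the integral is positive, since both Green functions tend to $+\infty$ as $z\to x$. ∎

## 3. Proof of Theorem 2

The next lemma is a strong maximum principle in two variables. Its proof combines the ground state representation (see [FS]) with the idea behind Rayleigh's monotonicity law for electrical networks: lowering the conductances lowers the effective conductance.

**Lemma 4.** *Let $b\in L^\infty(\Omega)$ be coercive. If $H_b\ge0$ on $\Omega\times\Omega$, then $H_b(x,y)>0$ whenever $x\ne y$.*

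*Proof.* Take nonnegative $f_1,f_2\in C_c^\infty(\Omega)$ of integral one, and put
$$u_i=R_bf_i,\qquad v_i=\Gamma f_i,\qquad u=u_1+u_2,\qquad v=v_1+v_2,\qquad \theta=\frac{v_1}{v}.$$
The hypothesis gives $0\le u\le v$, and $u=0$ outside $\Omega$. Define
$$J(w)=\iint K(z,z')\,w(z)w(z')\,(\theta(z)-\theta(z'))^2\,dz\,dz'+\int\big((1-\theta)^2f_1+\theta^2f_2\big)\,w .$$
This functional does not involve $b$, and it is increasing on nonnegative functions $w$.

Let $(Q,w_1,w_2)$ be either $(Q_b,u_1,u_2)$ on $X$ or $(E,v_1,v_2)$ on $\dot H^s$, and let $w=w_1+w_2$. In both cases $Q(w_i,\cdot)=\langle f_i,\cdot\rangle$. Moreover, $\theta w$ and $\theta^2w$ lie in the relevant space. In the first case this holds because $\theta$ is smooth and $\Omega$ is bounded. In the second, $\theta v=v_1$, and $\theta^2v=v_1^2/(v_1+v_2)$ is a Lipschitz function of $(v_1,v_2)$ vanishing at the origin.

With primes denoting values at $z'$, we have the algebraic identity
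$$(\theta w-\theta'w')^2=(w-w')(\theta^2w-\theta'^2w')+ww'(\theta-\theta')^2 .$$
It gives $Q(\theta w)=Q(w,\theta^2w)+\iint Kww'(\theta-\theta')^2$. Therefore
$$\begin{aligned}Q(\theta w-w_1)&=\iint Kww'(\theta-\theta')^2+\langle f_1+f_2,\theta^2w\rangle-2\langle f_1,\theta w\rangle+\langle f_1,w-w_2\rangle\\&=J(w)-\langle f_1,w_2\rangle .\end{aligned}$$
The left side is nonnegative in the first case and zero in the second. Thus
$$\langle f_1,u_2\rangle\le J(u),\qquad \langle f_1,v_2\rangle=J(v).$$
Fix a closed ball $B$ disjoint from $\overline\Omega$. Since $0\le u\le v$ everywhere and $u=0$ on $B$,
$$\langle f_1,H_bf_2\rangle\ \ge\ J(v)-J(u)\ \ge\ \iint_{B\times B}K\,vv'\,(\theta-\theta')^2. \tag{5}$$

Now shrink the supports of $f_1$ and $f_2$ to $x$ and $y$. The left side of (5) tends to $H_b(x,y)$. On $B$,
$$v\to\Gamma(x,\cdot)+\Gamma(y,\cdot)>0,\qquad \theta\to\frac{\Gamma(x,\cdot)}{\Gamma(x,\cdot)+\Gamma(y,\cdot)}.$$
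The last function is not constant on $B$, because $|z-x|/|z-y|$ is not. Fatou's lemma gives $H_b(x,y)>0$. ∎

*Proof of Theorem 2.* By Lemma 4 it suffices to prove $H_a\ge0$. Suppose that $H_a<0$ somewhere. As in [D], we add a constant to the potential. Let $\tau=\|a\|_\infty+1$ and
$$Z=\{(t,x,y)\in[0,\tau]\times\Omega\times\Omega:\ H_{a+t}(x,y)\le0\}.$$
By Lemma 3, $Z$ is compact, contains points with $t>0$, and contains none with $t=\tau$.

Choose $(t,x,y)\in Z$ with $t$ maximal. Then $H_{a+t'}>0$ everywhere for $t<t'\le\tau$, so $H_{a+t}\ge0$ everywhere. Lemma 4 forces $x=y$. But then
$$0\ge H_{a+t}(x,x)=\phi_{a+t}(x)>\phi_a(x)\ge0,$$
a contradiction. ∎

## 4. Proof of Theorem 1

### The bound $\sigma(a)\le S$, and (i)⇒(ii)

We use a dual form of the Green-function test functions of Schoen and Brezis (see [B]). Extend $G_a$ by zero and put $H_a=\Gamma-G_a$ on all of $\mathbb R^N\times\mathbb R^N$. Then $|H_a|\le\Gamma+C$.

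Fix $x\in\Omega$ and write
$$F=W_{x,\lambda}^{q-1}=m\lambda^{-\alpha/2}\rho,\qquad m=\int W_{0,1}^{q-1}.$$
Here $\rho=c\lambda^N(1+\lambda^2|\cdot-x|^2)^{-(N+2s)/2}$ is a probability density. Let $u=R_a(F|_\Omega)$. By (2), $0<Q_a(u)=\langle F,u\rangle\le[u]$. Hence, by (1),
$$\frac1{\sigma(a)}\ge\frac{[u]^2}{Q_a(u)}\ge\langle F,G_aF\rangle=\frac1S-m^2\lambda^{-\alpha}\langle\rho,H_a\rho\rangle. \tag{6}$$

Let $D\Subset\Omega$ be a ball centred at $x$. By (1), $\Gamma\rho\le C|\cdot-x|^{-\alpha}$ uniformly in $\lambda$. So the contribution of the complement of $D\times D$ to $\langle\rho,H_a\rho\rangle$ has absolute value at most
$$2\int_{\mathbb R^N\setminus D}\rho\,(\Gamma\rho+C)=O(\lambda^{-2s}). \tag{7}$$
Since $H_a$ is continuous on $\overline D\times\overline D$, we get $\langle\rho,H_a\rho\rangle\to\phi_a(x)$ as $\lambda\to\infty$. Thus (6) gives $\sigma(a)\le S$ always, and $\sigma(a)<S$ if $\phi_a(x)<0$.

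### (ii)⇒(iii)

This is Lieb's argument from [BN], with the splitting of Brezis and Lieb [BL]. Take a minimizing sequence with $[u_n]=1$. By coercivity we may assume that $u_n\to u$ weakly in $X$, strongly in $L^2$, and almost everywhere. Put $v_n=u_n-u$.

We have $\big||u_n|^p-|v_n|^p\big|\le C(|v_n|^{p-1}|u|+|u|^p)$. Hölder's inequality and Vitali's theorem then give $|u_n|^p-|v_n|^p\to|u|^p$ in $L^{q/p}$. Also $|v_n|^p\rightharpoonup0$ in $L^{q/p}$. Expanding the form $I$ gives
$$1=[u]^{2p}+[v_n]^{2p}+o(1),\qquad\text{hence}\qquad 1\le[u]^2+[v_n]^2+o(1).$$
Consequently, with $\sigma=\sigma(a)$,
$$\sigma+o(1)=Q_a(u)+E(v_n)\ge\sigma[u]^2+S[v_n]^2\ge\sigma+(S-\sigma)[v_n]^2+o(1).$$
Since $\sigma<S$, we get $[v_n]\to0$. So $[u]=1$ and $Q_a(u)\le\sigma$, and $u$ is a minimizer.

### (iii)⇒(i)

We pass from a kernel bound to a strict Sobolev inequality by duality, as Benguria, Frank and Loss [BFL] did for an explicit kernel on a half-space.

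Let $u\in X\setminus\{0\}$ and $f=|u|^{q-2}u/\|u\|_q^{q-1}$, so that $\|f\|_r=1$. By (2), Cauchy–Schwarz for $Q_a$, and $G_a\geq 0$,
$$[u]^2\le\|u\|_q^2=\langle f,u\rangle^2=Q_a(R_af,u)^2\le Q_a(u)\,\langle|f|,G_a|f|\rangle. \tag{8}$$
If (i) fails, Theorem 2 and (1) give
$$\langle|f|,G_a|f|\rangle<\langle|f|,\Gamma|f|\rangle\le 1/S.$$
Hence $Q_a(u)/[u]^2>S\ge\sigma(a)$ for every $u\ne0$, and the infimum is not attained. This completes the proof of Theorem 1. ∎

**Remark.** The proof also works with $[u]$ replaced by $\|u\|_q$: (2) still holds, and the splitting is the usual Brezis–Lieb lemma. This gives [DK, Theorem 1.2]. For $s=1$ and $N=3$, replace $\iint Kww'(\theta-\theta')^2$ by $\int w^2|\nabla\theta|^2$ in Lemma 4. This gives Druet's theorem and its Hartree analogue.

## 5. Supplement: energy asymptotics in the whole range

A potential $a\in C(\overline\Omega)$ is *critical*, in the sense of Hebey and Vaugon, if $S_H(a)=S_H$ and every nontrivial continuous decrease of $a$ lowers the infimum. Such an $a$ is coercive, because $Q_a>0$ on $X\setminus\{0\}$ and $X\subset L^2$ is compact.

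Theorem 1 gives $\phi_a\ge0$. By (4), $\phi_{a-\delta}\to\phi_a$ uniformly as $\delta\to0$, so Theorem 1 also rules out $\inf\phi_a>0$. With Lemma 3, this shows that $\mathcal N=\{\phi_a=0\}$ is nonempty and compact, which gives [VWY, Corollary 1.3].

Let $\beta=4s-N=N-2\alpha\in(0,2s)$. Write $\Gamma_x=\Gamma(x,\cdot)$, fix a unit vector $e$, and put $\rho_1=W_{0,1}^{q-1}/m$. The constants
$$\kappa=\tfrac12\|\Gamma_e-\Gamma_0\|_{L^2(\mathbb R^N)}^2,\qquad M=\iint|\xi-\eta|^\beta\rho_1(\xi)\rho_1(\eta)\,d\xi\, d\eta$$
are finite. For $V\in L^\infty(\Omega)$ let $P(x,y)=\int_\Omega V\,G_a(x,\cdot)\,G_a(y,\cdot)$ and $P(z)=P(z,z)$.

**Theorem 5.** *Let $a\in C(\overline\Omega)$ be critical, with $a<0$ on $\mathcal N$. Then*
$$\lim_{\varepsilon\downarrow0}\frac{S_H-S_H(a+\varepsilon V)}{\varepsilon^{2s/\beta}}=S_H\,S\,m^2\,\frac{\beta}{2s}\Big(\frac{\alpha}{2s\kappa M}\Big)^{\alpha/\beta}\max_{z\in\mathcal N}\frac{(P(z)_-)^{2s/\beta}}{|a(z)|^{\alpha/\beta}} .$$
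*If $P>0$ on $\mathcal N$, then $S_H(a+\varepsilon V)=S_H$ for small $\varepsilon>0$. The same holds for the Sobolev quotient, with $S$ in place of $S_H$.*

Such asymptotics originate in [FKK]. In the fractional case they were known under the extra assumption $a\in C^1(\Omega)$: for $N>5s/2$ in the Hartree case [VWY, Theorems 1.4 and 1.5], and for $N>8s/3$ in the Sobolev case [DK]. We do not reprove the fine decomposition of almost-minimizers in [VWY, Theorem 1.6].

In this section only, we use two further classical facts.

- $H_0$ is smooth on $\Omega\times\Omega$. For $x$ in a compact set, its $x$-derivatives are bounded uniformly in $y\in\Omega$. This follows from $H_0(x,y)=\int_{\Omega^c}\Gamma(x,\xi)\,d\omega_y(\xi)$, where $\omega_y$ is the $s$-harmonic measure [La].
- If $F_n\ge0$, $\|F_n\|_r=1$ and $\langle F_n,\Gamma F_n\rangle\to1/S$, then $\|F_n-W_{\xi_n,\lambda_n}^{q-1}\|_r\to0$ for suitable $\xi_n,\lambda_n$ (Lions [Li], with Lieb's classification [L]).

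*Proof.* By (3) and (4), uniformly on $\Omega\times\Omega$,
$$H_{a+\varepsilon V}=H_a+\varepsilon P+O(\varepsilon^2), \tag{9}$$
and $P$ is bounded and continuous. Outside any neighbourhood of $\mathcal N$, $\phi_a$ has a positive lower bound. So if $P>0$ on $\mathcal N$, then $\phi_{a+\varepsilon V}\ge0$ for small $\varepsilon$, and Theorem 1 gives the second assertion.

For the first assertion, put $\ell=\varepsilon^{1/\beta}$, so that $\varepsilon\ell^\alpha=\varepsilon^{2s/\beta}$, and define
$$L_\varepsilon=\frac{\sigma(a+\varepsilon V)^{-1}-S^{-1}}{\varepsilon\ell^\alpha}\ge0,\qquad \Phi(z,\lambda)=-m^2\lambda^{-\alpha}\big(P(z)+\kappa M|a(z)|\lambda^{-\beta}\big).$$
We show that $L_\varepsilon\to\sup_{\mathcal N\times(0,\infty)}\Phi$. This supremum is nonnegative, and maximizing in $\lambda$ gives the stated formula.

**Step 1: expansions at the diagonal.** We claim that, as $x,y\to z\in\Omega$,
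$$H_a(x,y)=\tfrac12\big(\phi_a(x)+\phi_a(y)\big)-\big(\kappa a(z)+o(1)\big)|x-y|^\beta. \tag{10}$$
Let $d=|x-y|^{-\beta/2}(g_x-g_y)$. By (4),
$$2H_a(x,y)-\phi_a(x)-\phi_a(y)=O(|x-y|^2)-|x-y|^\beta\langle d,T_ad\rangle.$$
Since $\beta<2$, we have $d=|x-y|^{-\beta/2}(\Gamma_x-\Gamma_y)+o(1)$ in $L^2(\Omega)$. By scaling, $d^2\rightharpoonup2\kappa\delta_z$ as measures, and $d\rightharpoonup0$ in $L^2$. As $R_a$ is compact on $L^2$, we get $\langle d,T_ad\rangle\to2\kappa a(z)$. This proves (10).

Next, (3) gives $H_a(x,z)=H_0(x,z)+\langle g_x,aG_a(z,\cdot)\rangle$. By scaling and dominated convergence,
$$\begin{aligned}H_a(z+h,z)+H_a(z-h,z)-2\phi_a(z)&=\int_\Omega(\Gamma_{z+h}+\Gamma_{z-h}-2\Gamma_z)\,aG_a(z,\cdot)+O(|h|^2)\\&=|h|^\beta\Big(a(z)\int_{\mathbb R^N}(\Gamma_e+\Gamma_{-e}-2\Gamma_0)\Gamma_0+o(1)\Big).\end{aligned}$$
The last integral equals $-2\kappa$ by discrete integration by parts; the boundary term at radius $A$ is $O(A^{\beta-2})$. Comparison with (10) yields $\phi_a(z+h)+\phi_a(z-h)-2\phi_a(z)=o(|h|^\beta)$. Since $\phi_a\ge0$,
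$$\phi_a(z+h)=o(|h|^\beta)\qquad\text{for }z\in\mathcal N. \tag{11}$$

**Step 2: $\liminf L_\varepsilon\ge\sup\Phi$.** Fix $z\in\mathcal N$ and $\lambda>0$. By (9)–(11),
$$\varepsilon^{-1}H_{a+\varepsilon V}(z+\ell\xi,z+\ell\eta)\to P(z)+\kappa|a(z)|\,|\xi-\eta|^\beta.$$
While both points lie in a small ball $D$ about $z$, the left side is bounded by $C(1+|\xi|^\beta+|\eta|^\beta)$. Apply (6) with $W_{z,\lambda/\ell}$. The error (7) is $O(\ell^{2s})=o(\varepsilon)$, so dominated convergence gives $\liminf L_\varepsilon\ge\Phi(z,\lambda)$.

**Step 3: $\limsup L_\varepsilon\le\sup\Phi$.** First, $H_a(x,y)\ge c|x-y|^\beta$ on $\Omega\times\Omega$ for some $c>0$. Near the points $(z,z)$ with $z\in\mathcal N$ this follows from (10). Away from them, $H_a$ has a positive lower bound by Theorem 2 and Lemma 3.

We may pass to a sequence with $L_\varepsilon\to L\in(0,\infty]$. By (8) there are $f_\varepsilon\ge0$, vanishing outside $\Omega$, with $\|f_\varepsilon\|_r=1$ and
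$$\langle f_\varepsilon,G_{a+\varepsilon V}f_\varepsilon\rangle\ge\sigma(a+\varepsilon V)^{-1}-o(\varepsilon\ell^\alpha).$$
For centres $z_\varepsilon$ to be chosen, set
$$F_\varepsilon(\xi)=\ell^{N/r}f_\varepsilon(z_\varepsilon+\ell\xi),\qquad h_\varepsilon(\xi,\eta)=\varepsilon^{-1}H_{a+\varepsilon V}(z_\varepsilon+\ell\xi,z_\varepsilon+\ell\eta).$$
Then
$$L_\varepsilon+\frac{S^{-1}-\langle F_\varepsilon,\Gamma F_\varepsilon\rangle}{\varepsilon\ell^\alpha}\le-\langle F_\varepsilon,h_\varepsilon F_\varepsilon\rangle+o(1). \tag{12}$$
The lower bound on $H_a$ and (9) give $h_\varepsilon\ge-C\,\mathbf 1_{\{|\xi-\eta|\le A\}}$ for fixed $C$ and $A$. Put $\Pi(F)=\iint_{|\xi-\eta|\le A}F(\xi)F(\eta)$. By Young's inequality, $\Pi$ is a bounded quadratic form on $L^t$ for $1\le t\le2$. Hence (12) and (1) imply
$$L<\infty,\qquad\langle F_\varepsilon,\Gamma F_\varepsilon\rangle\to1/S,\qquad\liminf\Pi(F_\varepsilon)>0.$$

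By Lions' theorem we can choose $z_\varepsilon$ so that $\|F_\varepsilon-W_{0,\lambda_\varepsilon}^{q-1}\|_r\to0$. The cases $t=1,2$ give $\Pi(W_{0,\lambda}^{q-1})\le C\min(\lambda^{-\alpha},\lambda^{2s})$. So along a subsequence $\lambda_\varepsilon\to\lambda\in(0,\infty)$, $z_\varepsilon\to z\in\overline\Omega$, and $F_\varepsilon\to F=W_{0,\lambda}^{q-1}$ in $L^r$ and almost everywhere.

Apply Fatou's lemma to $(h_\varepsilon+C\,\mathbf 1_{\{|\xi-\eta|\le A\}})F_\varepsilon(\xi)F_\varepsilon(\eta)$. Since $\Pi(F_\varepsilon)\to\Pi(F)$, (12) gives
$$L\le-\langle F,(\liminf h_\varepsilon)F\rangle.$$
If $z\notin\mathcal N$, then $h_\varepsilon\to+\infty$ by Lemma 3 and (9), which is impossible. So $z\in\mathcal N$. Now (9), (10) and $\phi_a\ge0$ give $\liminf h_\varepsilon\ge P(z)+\kappa|a(z)||\xi-\eta|^\beta$. Therefore $L\le\Phi(z,\lambda)$.

The denominator entered only through (6), (8) and Theorem 1, so the proof also covers the Sobolev quotient. ∎
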